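\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\bibpunct{[}{]}{,}{a}{}{;}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OMN}{\mathit{OMN}}
\newcommand{\Greedy}{\mathit{Greedy}}

\title{A Short Proof of the Value of Excess Supply\\ in Spatial Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drivers and riders are placed at random on an interval of length $\ell$, and an adversary decides the order in which the riders arrive. Akbarpour, Alimohammadi, Li and Saberi proved that with $(1+\epsilon)n$ drivers for $n$ riders, sending each rider the nearest available driver has expected total cost $O(\ell\log^3 n)$. With only $n$ drivers, even the best matching in hindsight costs $\Theta(\ell\sqrt n)$. We prove the greedy bound in under a page, by adding up the lengths of all runs of consecutive points that contain equally many riders and drivers. The argument removes the logarithms, keeps the adversarial order, and works for every continuous distribution of locations. We also give short proofs of their bounds for the balanced market.
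\end{abstract}

\section{Introduction}

A ride-hailing platform can shorten pickups by dispatching more cleverly or by keeping more drivers on the road. \citet{AALS} compared these two options in a model where $n$ riders and $m$ drivers are uniformly distributed on $[0,\ell]$, the riders arrive in adversarial order, and a match costs the distance it covers.

Their benchmark is an omniscient algorithm that knows all future arrivals. Its expected cost is $\Theta(\ell\sqrt n)$ when $m=n$, and $O(\ell)$ when $m\ge(1+\epsilon)n$. Their main theorem says that foresight is hardly needed in the second case: the greedy algorithm, which always takes the nearest available driver, has expected cost $O(\ell\log^3 n)$.

We give a short proof of this theorem, with $O(\ell)$ in place of $O(\ell\log^3 n)$. Greedy never passes over a driver who ends up unmatched. The unmatched drivers therefore cut the market into blocks of consecutive points, each with as many riders as drivers. Which blocks occur depends on the adversary, so we simply pay for \emph{every} such block. This is affordable because, with excess supply, the chance that $2k$ consecutive points split evenly is exponentially small in $k$. The bound for the omniscient algorithm follows at once, since it costs no more than greedy.

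To complete the comparison, we also treat the balanced market. The $\Theta(\ell\sqrt n)$ estimate is a classical moment calculation. The lower bound of \citet{AALS} for a platform that may reject riders at a penalty then follows in a few lines.

\subsection{Related work}

The proof of \citet{AALS} divides the interval at the last exit times of a random walk. It finds the distribution of the slice sizes by counting lattice paths, bounds the largest slice and the largest gap between drivers, and tracks components that merge as greedy runs. A separate calculation handles the omniscient algorithm. We keep two of their observations: greedy leaves no free driver between the ends of a match, and the positions of the sorted points are independent of which points are riders.

The closest later work is by \citet{BFP}. Their Theorem~2 already removes the logarithms for uniform riders who arrive in \emph{random} order. As we recall their proof, it uses concentration bounds to rule out long intervals around the last rider with equally many riders and drivers, and then shows that the expected cost of a match increases with time. The use of such intervals is thus not new here. They also appear, for optimal matchings, in \citet{ZSO}, and they resemble the runs of occupied cells in the analysis of linear probing \citep{Knuth}.

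Our simplification is to condition on all the positions and bound the total cost by one sum over blocks. The expectation of this sum needs only a hypergeometric probability. No random walk, concentration theorem, estimate of spacings or comparison between time steps is involved. We are not aware of an earlier statement of the $O(\ell)$ bound for adversarial order or for general distributions.

For random arrivals, \citet{Sentenac} find the asymptotic cost of greedy under linear excess supply, and \citet{YangYu} analyze greedy in balanced markets of higher dimension. \citet{Kanoria} shows that the optimal cost on the line is $\Theta(\ell/\epsilon)$ when $m=(1+\epsilon)n$ and $n^{-1/2}<\epsilon\le1$. Our bound therefore has the right order in $n$, but not in $\epsilon$. Our constant is of order $\epsilon^{-6}$ for small $\epsilon$. The theorems of \citet{AALS} leave the constant unspecified, although their proof for the omniscient algorithm gives order $\epsilon^{-4}$.

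Finally, the area formula and the moment method of Section~\ref{sec:balanced} are standard in one-dimensional optimal transport; see \citet{BL}. We prove both in full.

\section{Model and Main Results}

\subsection{The market and the two algorithms}

Let $m\ge n\ge1$. The riders $r_1,\dots,r_n$ and the drivers $d_1,\dots,d_m$ are independent uniform points of $[0,\ell]$. All drivers are present from the start. The riders arrive one at a time, in an order chosen by an adversary who sees every position. Each rider must receive a different driver, and pairing $r$ with $d$ costs $|r-d|$. The market is \emph{balanced} if $m=n$.

\begin{itemize}
\item The \emph{omniscient} algorithm uses a matching of all riders with the least total distance. We write $\cost(\OMN)$ for this distance.
\item The \emph{greedy} algorithm gives each arriving rider the nearest available driver. We write $\cost(\Greedy)$ for its largest total distance over all arrival orders and all ways of breaking ties, with the positions held fixed.
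\end{itemize}

Both algorithms serve riders on arrival, so neither pays the waiting costs in the model of \citet{AALS}. For $\epsilon>0$, put
\[
C_\epsilon=4\Big(1+\frac2\epsilon\Big)^6 .
\]

\subsection{Extra drivers and the omniscient algorithm}

The first result contains Theorem~2.1 of \citet{AALS}.

\begin{theorem}\label{thm:omn}
The following hold for every $n\ge1$.
\begin{enumerate}
\item If $m=n$, then $\frac14\ell\sqrt n\le\E[\cost(\OMN)]\le\ell\sqrt n$.
\item If $m\ge(1+\epsilon)n$, then $\E[\cost(\OMN)]\le C_\epsilon\ell$.
\end{enumerate}
\end{theorem}

\subsection{Extra drivers and the greedy algorithm}

The main result says that greedy obeys the same bound, whatever the adversary does.

\begin{theorem}\label{thm:greedy}
If $m\ge(1+\epsilon)n$ for some $\epsilon>0$, then for every $n\ge1$,
\[
\E[\cost(\Greedy)]\le C_\epsilon\ell .
\]
\end{theorem}

This implies Theorem~2.2 of \citet{AALS}, which asserts a bound of order $\ell\log^3 n$ for large $n$.

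\subsection{Other distributions}

The proofs give the following without further work. No Lipschitz condition is needed, and greedy runs on the true distances.

\begin{corollary}\label{cor:general}
Let all riders and drivers be drawn independently from one distribution on $[0,\ell]$ that has no atoms. Then Theorem~\ref{thm:greedy} and Part~2 of Theorem~\ref{thm:omn} hold with the same constant. If $m=n$, then $\E[\cost(\OMN)]\ge\sqrt{2n/3}\;\E|r_1-d_1|$.
\end{corollary}

\subsection{What if riders can be turned away?}

Suppose that the platform may reject any rider at a penalty $\nu\ge0$. Let $M^*$ be a partial matching that minimizes distance plus penalties, and let $\cost(M^*)$ be this minimum.

\begin{theorem}\label{thm:penalty}
Let $m=n\ge1$, with uniform locations.
\begin{enumerate}
\item If $\nu\ge\ell$, then $\frac14\ell\sqrt n\le\E[\cost(M^*)]\le\ell\sqrt n$.
\item If $\nu\ge\ell n^{\delta-1/2}$ for some $0<\delta\le\frac12$, then $\E[\cost(M^*)]\ge\frac14\ell n^\delta$.
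\end{enumerate}
\end{theorem}

This is Theorem~2.5 of \citet{AALS} with explicit constants. The condition $\delta\le\frac12$ appears in their Lemma~4.3. It is necessary, because the expected cost never exceeds $\ell\sqrt n$.

\section{The Market with Excess Drivers}\label{sec:unbalanced}

Section~\ref{sec:blocks} defines blocks and estimates the chance that one is balanced. Section~\ref{sec:greedy} proves the upper bounds. Throughout, we use only that the $N=m+n$ points are independent, identically distributed in $[0,\ell]$, and almost surely distinct. The argument therefore also proves the first assertion of Corollary~\ref{cor:general}.

\subsection{Balanced blocks}\label{sec:blocks}

Sort all the points as $x_1<\dots<x_N$, and condition on these positions. By symmetry, the riders form a uniformly random $n$-element subset of them.

A \emph{block} is a set $B=\{x_i,x_{i+1},\dots,x_j\}$ of consecutive points, and its length is $\len(B)=x_j-x_i$. It is \emph{balanced} if it contains equally many riders and drivers. Put
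\[
\rho=1-\Big(\frac{m-n}{m+n}\Big)^2 .
\]

\begin{lemma}\label{lem:block}
For $1\le k\le n$, a given block of $2k$ points is balanced with probability at most $\rho^k$.
\end{lemma}

This is a case of the bound of \citet{Hoeffding} for sampling without replacement, but it is quick to check directly.

\begin{proof}
The probability is
\[
\frac{\binom nk\binom mk}{\binom N{2k}}
=\prod_{j=0}^{k-1}\frac{(n-j)(m-j)}{(k-j)^2}\cdot\frac{2k-2j}{N-2j}\cdot\frac{2k-2j-1}{N-2j-1}
\le\prod_{j=0}^{k-1}\frac{4(n-j)(m-j)}{(N-2j)^2},
\]
since $\frac{a-1}{b-1}\le\frac ab$ for $2\le a\le b$. Each factor on the right equals $1-\big(\frac{m-n}{N-2j}\big)^2$, which is at most $\rho$.
\end{proof}

\subsection{Analysis of the two algorithms}\label{sec:greedy}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Run greedy to the end, in any order and with any tie-breaking. The drivers left unmatched split the other points into maximal blocks. Such a driver was available at every step, so it cannot lie between a rider and that rider's match: it would have been a nearer choice. Hence every pair lies inside one maximal block. A maximal block $B$ thus consists of some number $k\le n$ of pairs, so it is balanced and costs at most $k\len(B)$.

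Let $\mathcal B_k$ be the family of all blocks of $2k$ points. Paying for every balanced block, whether or not it arose in the run, gives
\begin{equation}\label{eq:key}
\cost(\Greedy)\le\sum_{k=1}^n k\sum_{B\in\mathcal B_k}\len(B)\,\1\{B\text{ is balanced}\}.
\end{equation}
The right side does not depend on the arrival order or the tie-breaking.

Each gap $(x_i,x_{i+1})$ is spanned by at most $2k-1$ blocks of $\mathcal B_k$, so $\sum_{B\in\mathcal B_k}\len(B)\le 2k\ell$. Taking expectations in \eqref{eq:key} and using Lemma~\ref{lem:block},
\[
\E[\cost(\Greedy)\mid x_1,\dots,x_N]
\le2\ell\sum_{k\ge1}k^2\rho^k
=\frac{2\ell\rho(1+\rho)}{(1-\rho)^3}
\le4\ell\Big(\frac{m+n}{m-n}\Big)^6 .
\]
Finally, $\frac{m+n}{m-n}=1+\frac{2n}{m-n}\le1+\frac2\epsilon$. Averaging over the positions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omn}, Part 2]
Greedy matches every rider, so $\cost(\OMN)\le\cost(\Greedy)$. Apply Theorem~\ref{thm:greedy}.
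\end{proof}

\section{The Balanced Market}\label{sec:balanced}

Now let $m=n$. Section~\ref{sec:area} writes the optimal cost as an area, Section~\ref{sec:moments} estimates its height at each point, and Section~\ref{sec:finish} deduces the remaining results. The points may have any common distribution function $F$ on $[0,\ell]$.

\subsection{The optimal cost as an area}\label{sec:area}

The surplus of drivers in $[0,x]$ is
\[
W(x)=\sum_{i=1}^n\big(\1\{d_i\le x\}-\1\{r_i\le x\}\big).
\]

\begin{proposition}\label{prop:area}
$\cost(\OMN)=\int_0^\ell|W(x)|\,dx$.
\end{proposition}

\begin{proof}
For a perfect matching $M$, the triangle inequality gives
\[
\sum_{(r,d)\in M}|r-d|
=\int_0^\ell\sum_{(r,d)\in M}\big|\1\{d\le x\}-\1\{r\le x\}\big|\,dx
\ge\int_0^\ell|W(x)|\,dx .
\]
If $M$ pairs riders and drivers in sorted order, then for each $x$ all nonzero differences have the same sign, and equality holds.
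\end{proof}

\subsection{The surplus at a fixed point}\label{sec:moments}

Let $q(x)=2F(x)(1-F(x))\le\frac12$. This is the probability that exactly one of $r_1,d_1$ lies in $[0,x]$, so $\int_0^\ell q(x)\,dx=\E|r_1-d_1|$.

\begin{lemma}\label{lem:moments}
For every $x$, we have $\sqrt{2n/3}\;q(x)\le\E|W(x)|\le\sqrt n$.
\end{lemma}

\begin{proof}
Write $W=W(x)$ and $q=q(x)$, and assume $q>0$, since otherwise $W=0$ almost surely. The $n$ terms of $W$ are independent and symmetric, and each is $\pm1$ with probability $q$ and $0$ otherwise. Hence
\[
\E W^2=nq,\qquad \E W^4=nq+3n(n-1)q^2\le\tfrac32n^2q .
\]
The upper bound follows from $\E|W|\le(\E W^2)^{1/2}$. For the lower bound, H\"older's inequality gives $(\E W^2)^3\le(\E|W|)^2\,\E W^4$, so $(\E|W|)^2\ge\frac23nq^2$.
\end{proof}

\subsection{Bounds with and without penalties}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:omn}, Part 1, and the last assertion of Corollary~\ref{cor:general}]
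Integrating Lemma~\ref{lem:moments} and using Proposition~\ref{prop:area},
\[
\sqrt{2n/3}\;\E|r_1-d_1|\le\E[\cost(\OMN)]\le\ell\sqrt n .
\]
For uniform points $\E|r_1-d_1|=\ell/3$, and $\frac13\sqrt{2/3}>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}]
Suppose that $M^*$ has total distance $L$ and rejects $u$ riders. It then leaves $u$ drivers free. Pairing them arbitrarily with the rejected riders shows that $\cost(\OMN)\le L+u\ell$. With $\theta=\min(1,\nu/\ell)$, we get
\[
\theta\,\cost(\OMN)\le L+u\nu=\cost(M^*)\le\cost(\OMN),
\]
where the last inequality holds because rejecting nobody is allowed. In Part~1 we have $\theta=1$, and in Part~2 we have $\theta\ge n^{\delta-1/2}$. Both now follow from Part~1 of Theorem~\ref{thm:omn}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Akbarpour et~al.(2021)]{AALS}
M.~Akbarpour, Y.~Alimohammadi, S.~Li, and A.~Saberi.
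The value of excess supply in spatial matching markets.
arXiv:2104.03219, 2021. Also in \emph{Proceedings of the 23rd ACM Conference on Economics and Computation}, 2022.

\bibitem[Balkanski et~al.(2023)]{BFP}
E.~Balkanski, Y.~Faenza, and N.~P\'erivier.
The power of greedy for online minimum cost matching on the line.
In \emph{Proceedings of the 24th ACM Conference on Economics and Computation}, 2023. arXiv:2210.03166.

\bibitem[Bobkov and Ledoux(2019)]{BL}
S.~Bobkov and M.~Ledoux.
One-dimensional empirical measures, order statistics, and Kantorovich transport distances.
\emph{Memoirs of the American Mathematical Society}, 261, 2019.

\bibitem[Hoeffding(1963)]{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kanoria(2025)]{Kanoria}
Y.~Kanoria.
Dynamic spatial matching.
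\emph{Annals of Applied Probability}, 35, 2025. arXiv:2105.07329.

\bibitem[Knuth(1998)]{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}, Section~6.4.
Addison-Wesley, second edition, 1998.

\bibitem[Sentenac et~al.(2026)]{Sentenac}
F.~Sentenac, N.~Noiry, M.~Lerasle, L.~M\'enard, and V.~Perchet.
Online matching in geometric random graphs.
\emph{Mathematics of Operations Research}, 2026.

\bibitem[Yang and Yu(2026)]{YangYu}
M.~Yang and S.~H. Yu.
Optimal analysis of Greedy for stochastic online Euclidean matching: flat torus to the rescue.
arXiv:2609.23947, 2026.

\bibitem[Zhai et~al.(2024)]{ZSO}
Y.~Zhai, S.~Shen, and Y.~Ouyang.
Average distance of random bipartite matching in one-dimensional space and networks.
arXiv:2409.18292, 2024.

\end{thebibliography}

\end{document}
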